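\documentclass[10pt,draftcls,onecolumn]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}


\begin{document}
\title{ARQ Delay at Multicast Capacity\\ in Every Lossy Packet Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coding and queue management scheme is given for multicasting a packet stream over an arbitrary network of lossy broadcast links. The network may have relays and cycles, and the losses within a slot may be correlated in any way. The only feedback is from the receivers of a link to its own transmitter. When the arrival rate is $\rho$ times the min-cut capacity, the expected in-order delay and the expected queue sizes are $O\left(\frac1{1-\rho}\right)$, with exponential tails. This is the order that ARQ attains on a single link, whereas random linear coding has delay of order $\frac1{(1-\rho)^2}$ even on one hop. No code has delay of smaller order if the arrivals or a minimum cut are random. The scheme is linear, makes no errors, and works over any field with at least as many elements as there are sinks. It has two parts. A local code, called mix-and-repair, makes each link decodable with a fixed lag. Time offsets derived from electrical flows then make these local codes compose, for all sinks at once.
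\end{abstract}

\section{Introduction}
On a single erasure link with feedback, Automatic Repeat reQuest (ARQ) supports every rate $\lambda$ below the capacity $C$ and delivers packets in order. Its delay and its queue grow like $1/\epsilon$, where $\epsilon=C-\lambda$. For multicast over a network, retransmission alone does not reach capacity \cite{ahlswede}. Linear network coding does, even with lossy broadcast links \cite{dana,lun}, but the standard codes have a much larger delay.

The reason is the randomness of the losses. During a generation of $K$ packets, the numbers of receptions at different nodes differ by about $\sqrt K$. A node that is lucky in one generation cannot use its surplus in the next. The slack $\epsilon K$ must cover this waste, so $K$ has to be of order $1/\epsilon^2$. Random coding over a moving window avoids the waste. However, a receiver then typically decodes only when its backlog returns to zero, and this again takes time of order $1/\epsilon^2$ \cite{arq,wu}.

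Sundararajan, Shah and M\'edard \cite{arq} set out to combine the throughput of coding with the behavior of ARQ. For one broadcast link, their drop-when-seen algorithm keeps the sender's queue at $O(1/\epsilon)$. They left open both the decoding delay and the extension to general networks with link-by-link feedback. Later work conjectured a delay of $O(1/\epsilon)$ on one link, first for three receivers \cite{online} and then for any number \cite{ssm}.

A general network adds a difficulty that one link does not have. A relay usually receives only part of the stream, so it cannot decode and start afresh. It must combine packets from links that run ahead of or behind one another. The result can be innovative for every sink and still leave a sink unable to decode anything. This leads to the question: \emph{can every lossy network be run near its multicast capacity with the delay of ARQ?}

\subsection{Our contribution and its implications}\label{contrib}
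We show that it can. Fix any network of broadcast erasure links with memoryless losses, one source and $n$ sinks. For every $\lambda<C$ we construct a linear code, over any field of size $q\ge n$, such that at every time
\[
\Prob\left(\text{in-order delay}>\frac{c\,z}{\epsilon}\right)\le c\,e^{-z}\qquad\text{for all } z\ge0 .
\]
The constant $c$ does not depend on $\lambda$. The same bound holds for the queue sizes (Theorem \ref{mainthm}). The order $1/\epsilon$ cannot be improved, even by nonlinear codes with global feedback (Theorem \ref{lower}).

The construction divides the traffic into sub-streams, which we call \emph{strands}, and works in rounds of $\Theta(1/\epsilon)$ slots. It separates the problem into a local part and a global part.

Locally, each link only has to be invertible with a lag of one round, for each sink, \emph{when the strands that the sink does not route through the link are given for free}. The mix-and-repair algorithm achieves this (Theorem \ref{linkthm}). It lets a link carry surpluses and deficits from round to round, so that only $O(1)$ slots per round are lost on average.

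Globally, the strands that were assumed to be free must really be known in time. We delay each strand by a fixed number of rounds, read off from the electrical flows to the sinks. The voltages of a sink's flow then give the order in which that sink can decode (Theorem \ref{compose}). One set of delays serves all sinks.

\subsubsection{Example}
Suppose a relay holds two streams $b$ and $c$ and forwards $b(g)+c(g)$ for $g=1,2,\ldots$. Suppose a sink also learns $c(g)+b(g+1)$ by another route, on which $b$ runs one step ahead. Every packet is innovative. Yet the sink never decodes, since adding $1$ to every $b(g)$ and $-1$ to every $c(g)$ changes nothing that it receives. Now let the relay forward $b(g)+c(g-2)$ instead, with $c(-1)=c(0)=0$. The sink reads $b(1)$ and $b(2)$ directly, and then solves for $c(1),b(3),c(2),b(4),\ldots$ in turn. The offset costs no throughput. The difficulty is that another sink may seem to need the opposite offset. Lemma \ref{offsets} resolves all such conflicts.

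\subsubsection{Implications of the scheme}
\begin{itemize}
\item The delay of ARQ is compatible with the multicast capacity on every topology. In particular, the composability across links proposed in \cite{arq} can be achieved, for delay as well as for queue size.
\item No end-to-end feedback is used. After an offline design step, each link acts on its own acknowledgments and on the packets held at its transmitter.
\item Decoding is guaranteed for every pattern of losses. The losses affect only how long a round takes.
\item One broadcast link is a special case, so the delay order conjectured in \cite{online,ssm} is attainable. We do not analyze the particular coding modules of those papers.
\item The theorem concerns the order of growth for a fixed network. The constant $c$ depends on the topology and the loss probabilities, and it can be large.
\end{itemize}

In earlier work, the capacity of our model was found in \cite{dana,lun}, and we use the hypergraph flows of \cite{lun}. Backpressure with coding stabilizes the virtual queues of multicast sessions \cite{ho}, but a short virtual queue does not imply early decoding. With feedback and a single sink, capacity can be reached without coding \cite{smith}. Adaptive codes for multi-hop unicast are studied in \cite{cohen}. On one link with two receivers, \cite{durvy} achieves instant decoding by combining a packet that one receiver lacks with a packet that the other lacks. Our repair step is a subspace version of that idea. Choosing a packet outside one subspace per sink is the method of \cite{jaggi} and \cite{arq}. Time shifts appear in convolutional network codes \cite{koetter,barbero} and in zigzag-decodable storage codes \cite{sung}. Making one term of a determinant dominant is also the idea behind the isolation lemma \cite{mvv}. Those works treat fixed linear systems, whereas our local codes are random and vary in time. We know of no earlier $O(1/\epsilon)$ delay bound for multicast over general lossy networks.

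\section{The setup}\label{setup}
The network has a finite set of nodes and a finite set $\A$ of broadcast links. Each link has one transmitting node, its \emph{tail}. A source $s$ sends a stream to $n$ sinks, all different from $s$. Sinks may also act as relays. Time is slotted, and packets are vectors of a fixed length over $\mathbb{F}_q$.

\subsubsection*{Arrivals}
In slot $\tau$, $A(\tau)$ packets arrive at $s$. The $A(\tau)$ are i.i.d., have mean $\lambda>0$, are at most $A_{\max}$, and are independent of the losses.

\subsubsection*{Service}
Each link can carry one packet per slot. A packet sent on link $a$ in slot $\tau$ reaches a random set $S_a(\tau)$ of nodes, its \emph{reception set}. Write $p_a(S)=\Prob(S_a(\tau)=S)$. The vectors $(S_a(\tau))_{a\in\A}$ are i.i.d.\ over slots, with an arbitrary joint law within a slot. A \emph{cut} is a set $\Gamma$ of nodes that contains $s$ and omits some sink. The multicast capacity is \cite{dana,lun}
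\begin{equation}\label{capacity}
C=\min_{\Gamma}\ \sum_{a:\ \mathrm{tail}(a)\in\Gamma}\Prob\big(S_a(\tau)\not\subseteq\Gamma\big).
\end{equation}
We assume $\lambda<C$, and set $\epsilon=C-\lambda$ and $\rho=\lambda/C$.

\subsubsection*{Feedback}
After a transmission, the tail of the link learns the reception set. As in \cite{arq,lun}, packets have headers whose length is not counted. A header holds the coefficient vector of the packet and the record of earlier outcomes on its link. A node can compute any combination of source packets whose coefficient vector is in the span of those it has received.

\subsubsection*{Timing}
Within a slot, arrivals come first, then transmissions, then feedback. Computation takes no time. The nodes share a slot counter, and the code may be designed with knowledge of the $p_a$ and of $\lambda$.

\begin{definition}[Delay and queue size]
A sink \emph{delivers} a packet once it has decoded that packet and all earlier ones. The \emph{delay} of a packet is the number of slots from its arrival until all sinks have delivered it. Let $\Delta(\tau)$ be the number of slots after slot $\tau$ until all packets that arrived by slot $\tau$ have been delivered at all sinks. The \emph{mean delay} is
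\[
\bar D=\limsup_{T\to\infty}\frac1{\lambda T}\,\E\big[\text{total delay of the packets arriving in slots }1,\ldots,T\big].
\]
The \emph{queue size} $Q(\tau)$ is the total number of packets that the nodes hold at the end of slot $\tau$ for use in future transmissions. The working memory of the decoders is not included.
\end{definition}

Throughout, constants and $O(\cdot)$ terms depend only on the network and on $A_{\max}$.

\section{A lower bound for every code}\label{lowersection}
In this section a scheme may be nonlinear and may use global feedback. We require only two things. Delivered packets are always correct. Also, control information (headers, feedback, silences and delivery times) does not depend on the contents of the packets.

Fix a minimizing cut $\Gamma$ in (\ref{capacity}) and a sink $t\notin\Gamma$. Let $Y(\tau)$ count the links with tail in $\Gamma$ and $S_a(\tau)\not\subseteq\Gamma$, so that $\E Y(\tau)=C$. Put $\sigma^2=\mathrm{Var}\,A(\tau)+\mathrm{Var}\,Y(\tau)$.

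\begin{theorem}\label{lower}
\it Every scheme has $\displaystyle \bar D\ge\frac1\lambda\left(\frac{\sigma^2}{2\epsilon}-\frac{|\A|}2\right)$.
\end{theorem}

\begin{IEEEproof}
Fix the arrival times, the reception sets, any coin tosses, and the contents of the packets that arrived by slot $\tau'$. For $\tau\ge\tau'$, everything known outside $\Gamma$ at slot $\tau$ is then a function of at most $\sum_{\tau'<i\le\tau}Y(i)$ packets that crossed the cut. By counting, $t$ can have delivered at most that many of the packets that arrived after $\tau'$. Hence the number of packets not yet delivered at $t$ is at least
\[
\tilde Q(\tau)=\max_{0\le\tau'\le\tau}\ \sum_{\tau'<i\le\tau}\xi(i),\qquad \xi=A-Y .
\]
This process satisfies $\tilde Q(\tau)=(\tilde Q(\tau-1)+\xi(\tau))^+$. Its increments are bounded and have mean $-\epsilon$. So it increases in distribution to a stationary limit $\tilde Q$ with finite variance.

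We now use Kingman's calculation \cite{kingman}. Let $N=(\tilde Q+\xi)^-$, with $\xi$ independent of $\tilde Q$. Taking first and second moments in $(\tilde Q+\xi)^+-N=\tilde Q+\xi$ gives $\E N=\epsilon$ and $2\epsilon\,\E\tilde Q=\E\xi^2-\E N^2$. Since $0\le N\le|\A|$, we get $2\epsilon\,\E\tilde Q\ge\sigma^2-|\A|\epsilon$. Finally, the total delay of the packets that arrive by slot $T$ is at least $\sum_{\tau\le T}\tilde Q(\tau)$.
\end{IEEEproof}

\section{Composing local codes}\label{composesection}
From now on $q\ge n$. We will often use the following standard fact.

\begin{lemma}\label{avoid}
\it A finite-dimensional vector space over $\mathbb{F}_q$ is not a union of $n$ or fewer proper subspaces.
\end{lemma}
\begin{IEEEproof}
In dimension $d\ge1$, such a union has at most $1+q(q^{d-1}-1)<q^d$ elements.
\end{IEEEproof}

\subsection{Strands and their offsets}
We first form a directed graph $G$. It has a \emph{node vertex} for each node, a \emph{link vertex} for each link $a$, and a \emph{pattern vertex} $(a,S)$ for each nonempty $S$ with $p_a(S)>0$. Its edges are
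\[
\mathrm{tail}(a)\to a,\qquad a\to(a,S),\qquad (a,S)\to u\quad(u\in S).
\]
The edge $a\to(a,S)$ has capacity $p_a(S)$, and the others have infinite capacity.

Consider a cut of finite capacity in $G$ between $s$ and a sink $t$, and let $\Gamma$ be the set of nodes on its source side. It must cut the edge $a\to(a,S)$ whenever $\mathrm{tail}(a)\in\Gamma$ and $S\not\subseteq\Gamma$. So its capacity is at least $C$, and $G$ has a flow of value $C$ from $s$ to $t$.

Among these flows, let $x^t$ minimize the energy $\frac12\sum_f x_f^2$. This is a convex program with linear constraints, so the conservation equations have Lagrange multipliers $\phi_t(v)$. We call them \emph{voltages} and normalize them by $\phi_t(s)=0$. For an edge $f$ from $u$ to $v$, the optimality conditions give
\begin{equation}\label{kkt}
x^t_f>0\ \Rightarrow\ \phi_t(v)-\phi_t(u)\ge x^t_f,
\qquad
x^t_f<\mathrm{cap}(f)\ \Rightarrow\ \phi_t(v)-\phi_t(u)\le x^t_f .
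\end{equation}

\begin{definition}[Strands]
On each edge $f$, the values $x^t_f$, for all sinks $t$, divide $(0,\max_t x^t_f]$ into intervals. Each interval $(l_e,h_e]$ defines a \emph{strand} $e$, parallel to $f$, of \emph{width} $w_e=h_e-l_e$. Sink $t$ \emph{uses} $e$ if $h_e\le x^t_f$. In addition, a \emph{data strand} $e_0$ of width $C$ enters $s$ from outside and is used by every sink. We write $I_t(v)$ and $O_t(v)$ for the sets of strands that $t$ uses into and out of $v$.
\end{definition}

Vertices without strands play no further role. For $v\ne t$, flow conservation says that $I_t(v)$ and $O_t(v)$ have the same total width. Note also that the sets of strands that different sinks use on one edge are nested.

Let $\Lambda=8/\min_e w_e$. Give each strand $e\ne e_0$ the \emph{offset}
\[
d_e=\left\lceil \Lambda\,\frac{l_e+h_e}2\right\rceil\ \ge\ 4,
\]
and put $\pi_t=\Lambda\phi_t$. The offsets do not depend on the sink.

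\begin{lemma}\label{offsets}
\it Let $e$ be a strand from $u$ to $v$. If $t$ uses $e$, then $\pi_t(v)-\pi_t(u)\ge d_e+3$. Otherwise, $\pi_t(v)-\pi_t(u)\le d_e-3$.
\end{lemma}
\begin{IEEEproof}
Let $e$ lie on the edge $f$, and note that $\Lambda w_e/2\ge4$. If $t$ uses $e$, then $x^t_f\ge h_e>0$. By (\ref{kkt}), the difference is at least $\Lambda h_e\ge\Lambda(l_e+h_e)/2+4\ge d_e+3$. If not, then $x^t_f\le l_e<h_e\le\mathrm{cap}(f)$. By (\ref{kkt}), the difference is at most $\Lambda l_e\le d_e-4$.
\end{IEEEproof}

Next we turn the widths into numbers of packets. Let $K$ be a large integer, to be chosen of order $1/\epsilon$ in Section \ref{timing}. For a set $O$ of strands, a subscript $O$ denotes summation over $O$.

\begin{lemma}\label{sizes}
\it For all large $K$ there are positive integers $k_e=Kw_e+O(1)$ such that $k_{I_t(v)}=k_{O_t(v)}$ for every sink $t$ and vertex $v\neq t$.
\end{lemma}
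\begin{IEEEproof}
The required equations are homogeneous with integer coefficients, and $w=(w_e)$ solves them. Their solution space has a basis of integer vectors $b_i$. Write $w=\sum_i\beta_ib_i$ and take $k=\sum_i\lfloor K\beta_i\rfloor b_i$.
\end{IEEEproof}

\subsection{The composition theorem}
The network operates in rounds $g=1,2,\ldots$. For each round, the vertex at the start of a strand $e$ produces a block of $k_e$ packets, its \emph{output} on $e$. The \emph{input} of round $g$ at the other end of $e$ is the output of round $g-d_e$. All blocks of rounds $g\le0$ are zero. The input of round $g$ on $e_0$ is \emph{data block} $g$, which has $k_{e_0}$ packets.

\begin{definition}[Composable code]\label{composable}
A linear map from the inputs of a vertex $v$ to its outputs is \emph{composable} if the following hold for every $g\ge1$.
\begin{itemize}
\item[(P1)] The outputs of rounds $\le g$ are linear functions of the inputs of rounds $\le g+1$.
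\item[(P2)] For each sink $t\ne v$, the inputs of rounds $\le g$ are linear functions of the outputs on $O_t(v)$ of rounds $\le g+1$ and the inputs outside $I_t(v)$ of rounds $\le g+1$.
\end{itemize}
\end{definition}

The map may vary from round to round. Since $d_e\ge4$, property (P1) shows by induction on $g$ that all blocks are well-defined linear functions of the data, even if $G$ has cycles. Let $\Pi=\max_t\lceil\pi_t(t)\rceil$.

\begin{theorem}\label{compose}
\it If every vertex uses a composable code, then data blocks $1,\ldots,g$ are linear functions of the inputs of rounds $\le g+\Pi$ at any one sink.
\end{theorem}

\begin{IEEEproof}
Fix a sink $t$ and write $\pi=\pi_t$. Call a block \emph{known} if it is a linear function of the inputs of $t$ of rounds $\le g+\Pi$. We prove the following for all integers $r\le g$:
\begin{quote}
$H(r)$: at every vertex $v$, all inputs of rounds $\le r+\pi(v)$ are known.
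\end{quote}
This is trivial for $r\le-\max_v\pi(v)$. Assume $H(r)$ with $r<g$. At $v=t$, the claim of $H(r+1)$ holds because $r+1+\pi(t)\le g+\Pi$. So let $v\ne t$.

First take a strand $e$ from $u$ into $v$ that $t$ does not use. By $H(r)$ and (P1), the outputs of $u$ of rounds $\le r+\pi(u)-1$ are known. So the inputs of $v$ on $e$ are known through round $r+\pi(u)-1+d_e$. By Lemma \ref{offsets}, this is at least $r+\pi(v)+2$.

Next take a strand $e$ from $v$ to $u$ that $t$ uses. By $H(r)$ at $u$, the outputs of $v$ on $e$ are known through round $r+\pi(u)-d_e$. By Lemma \ref{offsets}, this is also at least $r+\pi(v)+2$.

Now (P2) shows that all inputs of $v$ of rounds $\le r+\pi(v)+1$ are known. This proves $H(r+1)$. Since $\pi(s)=0$, the statement $H(g)$ at $s$ is the theorem.
\end{IEEEproof}

At node and pattern vertices there are no losses, and a fixed matrix is enough.

\begin{lemma}\label{static}
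\it Each vertex $v$ has a composable code that multiplies the inputs of each round by one fixed matrix.
\end{lemma}
\begin{IEEEproof}
It suffices that for each $t\ne v$, the submatrix with rows in $O_t(v)$ and columns in $I_t(v)$ is invertible. This submatrix is square by Lemma \ref{sizes}. Choose the rows one at a time. For each $t$ that uses the next row, its restriction to $I_t(v)$ must avoid the span of the restrictions of the earlier rows that $t$ uses. This excludes at most $n$ proper subspaces, so Lemma \ref{avoid} applies.
\end{IEEEproof}

A node runs the code of its node vertex. The inputs of a pattern vertex $(a,S)$ will be packets whose reception set was $S$. Each $u\in S$ therefore has them, and computes the outputs of $(a,S)$ toward $u$ by itself. It remains to implement the link vertices on the real channels.

\section{The link algorithm -- Mix and repair}\label{linksection}
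Fix a link $a$, and write $I_t=I_t(a)$ and $O_t=O_t(a)$. The tail must fill the output strands of $a$, but it has to choose each packet before it knows which strand the packet will serve. We first make the channel's choices balanced. We then give a code that works for every balanced sequence of choices.

After a transmission with reception set $S$, the tail draws a \emph{label}. Each strand $e$ on the edge $a\to(a,S)$ is drawn with probability $w_e/p_a(S)$. With the remaining probability, the label is an idle symbol $\circ$. A link decides whether to transmit before the reception sets of the slot are drawn. So its successive labels are i.i.d., and label $\omega$ has probability $w_\omega$, where $w_\circ=1-w_{\{\text{output strands}\}}$. We omit $\circ$ if $w_\circ=0$. Otherwise we put $k_\circ=\lceil Kw_\circ\rceil$. Define
\[
K_a=\sum_\omega k_\omega=K+O(1),\qquad \theta_\omega=k_\omega/K_a .
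\]
Let $\theta$ be half the smallest label probability over all links. For large $K$ we have $k_\omega\ge\theta K$ and $\theta_\omega\ge\theta$. Set
\[
B=\left\lfloor\frac{\theta^3K}{8n}\right\rfloor,\qquad
M_2=\left\lceil\frac{2B}\theta\right\rceil,\qquad
M_1=\left\lceil\frac{M_2+B}\theta\right\rceil .
\]
For large $K$ we have $B\ge1$, so $M_2\le3B/\theta$ and $M_1\le5B/\theta^2$. It follows that, for every label $\omega$,
\begin{equation}\label{room}
n(M_1+M_2)\le\theta K\le k_\omega\qquad\text{and}\qquad B<k_\omega .
\end{equation}

Each transmission is either \emph{accepted} or \emph{rejected}. Suppose $j$ have been accepted so far, $m_\omega$ of them with label $\omega$. The \emph{credit} of $\omega$ is
\[
y_\omega=\theta_\omega(j+B)-m_\omega .
\]
\textbf{A transmission with label $\omega$ is accepted if and only if $y_\omega\ge1$.} A rejected transmission is ignored by everyone, and the packet is sent again. The accepted packets with label $e$, in order and in blocks of $k_e$, are the outputs on strand $e$. \emph{Phase} $g$ consists of the accepted packets whose index $j$ satisfies $(g-1)K_a<j+B\le gK_a$. We count each rejection in the phase of the next accepted packet.

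\begin{lemma}\label{balance}
\it Let $O$ be a nonempty set of labels.
\begin{itemize}
\item[(i)] Throughout phase $g$, $m_O\le gk_O$. At the end of phase $g$, $m_O\ge gk_O-B$.
\item[(ii)] Among any $M$ consecutive accepted packets, at least $\theta M-B$ have a label in $O$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The credits sum to $B$, and the acceptance rule keeps them nonnegative. So $m_O=\theta_O(j+B)-y_O$ with $0\le y_O\le B$. Both claims follow.
\end{IEEEproof}

\subsection{The formal description of the algorithm}\label{formal}
Treat the input packets of $a$ as independent unknowns, and let $Z_g$ be the space of linear combinations of those of rounds $\le g$, with $Z_g=\{0\}$ for $g\le0$.

Sinks with $O_t=\emptyset$ have $I_t=\emptyset$, and (P2) is trivial for them. All input strands of $a$ lie on one edge, so the sets $I_t$ are nested. Since $k_{I_t}=k_{O_t}$, sinks with the same $O_t$ have the same $I_t$. We keep one sink for each distinct nonempty $O_t$ and call it a \emph{receiver}. We say that receiver $t$ \emph{hears} the accepted packets with labels in $O_t$.

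\begin{definition}[Knowledge of a receiver]
In phase $g$, the space $V_t\subseteq Z_g$ is spanned by the packets that $t$ has heard and by the inputs outside $I_t$ of rounds $\le g$. A subspace is \emph{proper} if it is not $Z_g$.
\end{definition}

The tail can compute every $V_t$ from its own labels.

\subsubsection*{The mix-and-repair algorithm}
In phase $g$, the tail does the following. Each packet is repeated until it is accepted.
\begin{enumerate}
\item {\it Incorporate the new round:} Wait for the inputs of round $g$, and update the spaces $V_t$.
\item {\it Serve each receiver:} If $g\ge2$, then for each receiver $t$ in turn, send $M_1$ packets that \emph{mix for $t$}, followed by $M_2$ packets that \emph{repair $t$}.
\item {\it Fill the phase:} Send \emph{plain} packets until the phase ends.
\item {\it Update the queue:} Drop the inputs of round $g-1$.
\end{enumerate}
By (\ref{room}), step 2 fits within the $K_a$ packets of the phase.

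\subsubsection*{The coding module}
Below, $t'$ ranges over all receivers, including $t$.
\begin{itemize}
\item {\it Plain:} Choose $X\in Z_g$ outside every proper $V_{t'}$.
\item {\it Mix for $t$:} Choose $X\in Z_g$ outside every proper $V_{t'}$ and every proper $V_t+V_{t'}$.
\item {\it Repair $t$:} If $Z_{g-1}\subseteq V_t$, choose a plain packet. Otherwise choose $X\in V_t+Z_{g-1}$ outside every proper $V_{t'}$.
\end{itemize}
In each case, delete from $X$ the terms from rounds before $g-1$, and send the result.

\begin{theorem}\label{linkthm}
\it For every sequence of labels in which infinitely many are accepted, the coding module can always make its choice, and the resulting code is composable. By the end of phase $g+1$, the members of $S$ have identified all outputs of rounds $\le g$ on the strands into $(a,S)$.
\end{theorem}

\begin{IEEEproof}
We show by induction on $g$ that the choices in phase $g$ are possible, and that at its end
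\begin{equation}\label{repaired}
Z_{g-1}\subseteq V_t\qquad\text{for every receiver }t .
\end{equation}
By the induction hypothesis, all the spaces that the module refers to in phase $g$ contain $Z_{g-2}$. So deleting the old terms of $X$ does not affect any of its conditions.

{\it Plain and mixing packets exist.} For each $t'$, it is enough to avoid one subspace: $V_t+V_{t'}$ if we are mixing and this sum is proper, and otherwise $V_{t'}$ if it is proper. Lemma \ref{avoid} applies. Phase 1 has only plain packets, and (\ref{repaired}) is trivial for it.

{\it Every packet heard is innovative.} We claim that, as long as the module has made its choices,
\begin{equation}\label{codim}
\dim Z_g-\dim V_t=gk_{O_t}-m_{O_t}.
\end{equation}
When a phase begins, both sides grow by $k_{I_t}=k_{O_t}$. Suppose $t$ hears a packet. By Lemma \ref{balance}(i), the right side is nonnegative afterward, so it was positive before. Thus $V_t$ was proper, the packet was outside $V_t$, and both sides fall by one.

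{\it Repair packets exist.} Let $g\ge2$. For $t'\ne t$, define the \emph{advantage}
\[
\alpha(t,t')=\dim(V_t+V_{t'})-\dim V_{t'} .
\]
An accepted packet lowers it by at most one. We claim that before each packet that repairs $t$, either $\alpha(t,t')\ge1$ or $V_{t'}=Z_g$. Since $O_t\neq O_{t'}$, there are two cases.

\emph{Case 1: $O_t\not\subseteq O_{t'}$.} If $V_t+V_{t'}=Z_g$ when the mixing for $t$ ends, this remains true for the rest of the phase, and the claim follows. Otherwise, each of the $M_1$ mixing packets was outside $V_t+V_{t'}$. Such a packet raises $\alpha(t,t')$ by one if $t$ hears it and $t'$ does not, and leaves it unchanged in all other cases. By Lemma \ref{balance}(ii), at least $\theta M_1-B\ge M_2$ of them have a label in $O_t\setminus O_{t'}$. So the advantage is at least $M_2$ when the $M_2$ repair packets begin, which proves the claim.

\emph{Case 2: $O_t\subsetneq O_{t'}$.} Since the input sets are nested, $I_t\subsetneq I_{t'}$. The strands of $I_{t'}\setminus I_t$ carry $k_{O_{t'}}-k_{O_t}\ge\theta K$ packets per round. At the start of phase $g$, those of round $g$ lie in $V_t$ and are independent modulo $V_{t'}$. So $\alpha(t,t')\ge\theta K$ at that time. By (\ref{room}), fewer than $\theta K$ accepted packets of the phase precede any repair packet. This proves the claim.

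Now suppose $Z_{g-1}\not\subseteq V_t$ before a packet that repairs $t$. Then $V_t+Z_{g-1}$ is not contained in $V_t$. By the claim, it is not contained in any other proper $V_{t'}$ either. Lemma \ref{avoid}, applied inside $V_t+Z_{g-1}$, gives the required $X$.

{\it The repair succeeds.} Let $\delta_t=\dim(V_t+Z_{g-1})-\dim V_t$. By (\ref{codim}) and Lemma \ref{balance}(i) at the end of phase $g-1$, we have $\delta_t\le B$ when phase $g$ starts. During the phase, $\delta_t$ never increases. While it is positive, it falls by one each time $t$ hears one of its own repair packets. By Lemma \ref{balance}(ii), $t$ hears at least $\theta M_2-B\ge B$ of these. So $\delta_t$ reaches zero, which is (\ref{repaired}).

{\it The code is composable.} At the end of phase $g+1$, each output strand $e$ has $m_e\ge(g+1)k_e-B>gk_e$. So all outputs of rounds $\le g$ have been sent, and they lie in $Z_{g+1}$. This is (P1). Also $m_e\le(g+1)k_e$, so everything heard so far belongs to rounds $\le g+1$. Hence (\ref{repaired}) for phase $g+1$ is (P2).

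Finally, the strict inequality $m_e>gk_e$ shows that a further packet with label $e$ has been sent. It reached every member of the corresponding set $S$. Its header tells them the labels of the earlier transmissions and which of these were accepted.
\end{IEEEproof}

\subsection{Connecting rounds and slots}\label{timing}
So far no probability has been needed. It enters only through the number $R_a(g)$ of rejections in phase $g$ on link $a$. The next lemma says that there are $O(1)$ of them per phase on average, however large $K$ is.

\begin{lemma}\label{rejections}
\it There is a constant $c_3$ with the following property, for all large $K$. For every link $a$, every $g\ge1$ and every $z\ge0$, with probability at least $1-6(3/4)^z$,
\[
\sum_{i=g-\ell+1}^{g}R_a(i)\ \le\ c_3\big(\ell+K(1+z)\big)\qquad\text{for all }1\le\ell\le g .
\]
\end{lemma}

\begin{IEEEproof}
Let $\Psi=\sum_\nu y_\nu^2/w_\nu$, so that $0\le\Psi\le B^2/\theta$. Consider one transmission, with label $\omega$. If it is accepted, each $y_\nu$ changes by $\theta_\nu-\mathbf 1_{\nu=\omega}$, and $\Psi$ changes by
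\[
2\sum_\nu \frac{y_\nu\theta_\nu}{w_\nu}-\frac{2y_\omega}{w_\omega}+\sum_\nu\frac{(\theta_\nu-\mathbf 1_{\nu=\omega})^2}{w_\nu}
\ \le\ 2B-\frac{2y_\omega}{w_\omega}+O(1).
\]
Here we used $\theta_\nu/w_\nu=1+O(1/K)$ and $\sum_\nu y_\nu=B\le K$. If it is rejected, then $\Psi$ does not change and $y_\omega<1$. So there is a constant $c_1$ such that, in both cases, the new value $\Psi'$ satisfies
\[
\Psi'-\Psi+2B\cdot\mathbf 1_{\text{rejected}}\ \le\ 2B-\frac{2y_\omega}{w_\omega}+c_1 .
\]
Given the past, $y_\omega/w_\omega$ has mean $\sum_\nu y_\nu=B$. So the left side has conditional mean at most $c_1$.

Start from any state, and let $R$ count the rejections until $J\le KK_a$ more packets have been accepted. This takes $J+R$ transmissions. Summing the last bound up to this stopping time gives
\[
2B\,\E R\le B^2/\theta+c_1(J+\E R).
\]
To be precise, we first stop after at most a fixed number of transmissions, so that all terms are finite. For large $K$ we have $B\ge c_1$ and $B=\Theta(K)$, so the truncated count has mean at most $B/\theta+c_1J/B\le c_2K$. Monotone convergence gives $\E R\le c_2K$. In particular, every phase ends almost surely.

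Let $H=\lceil2c_2K\rceil$. By Markov's inequality, $\Prob(R\ge H)\le1/2$ from any state. Restarting after every $H$ rejections gives $\Prob(R\ge iH)\le2^{-i}$ for all integers $i\ge0$. Hence $R/H$ is stochastically dominated by a geometric variable on $\{1,2,\ldots\}$ with mean $2$, and
\[
\E\big[(4/3)^{R/H}\big]\le\sum_{i\ge1}2^{-i}(4/3)^i=2 .
\]
This applies to any group of at most $K$ consecutive phases, conditionally on the earlier labels.

Let $R^{(i)}$ count the rejections in the last $\min(iK,g)$ phases up to phase $g$. These form at most $i$ groups, so $\E[(4/3)^{R^{(i)}/H}]\le2^i$. Therefore
\[
\Prob\big(R^{(i)}>H(3i+z)\big)\le(27/32)^i\,(3/4)^z .
\]
The sum over $i\ge1$ is less than $6(3/4)^z$. Take $i=\lceil\ell/K\rceil$ and use $H=O(K)$.
\end{IEEEproof}

We can now set the clock of the whole scheme. Let
\[
L=\max_aK_a+\lceil c_3|\A|\rceil=K+O(1).
\]
At the end of slot $gL$, the source forms data block $g$ from its $k_{e_0}$ oldest waiting packets. If there are too few, it pads the block with zeros. Every vertex begins round $g$ (for a link, phase $g$) as soon as slot $gL$ has ended, it has finished round $g-1$, and it has its inputs of round $g$. Blocks are dropped after their last use.

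Since $k_{e_0}=KC+O(1)$, we have $k_{e_0}/L\ge C-O(1/K)$. So we may fix a constant $c_4$ such that, for every $\lambda<C$, the value $K=\lceil c_4/\epsilon\rceil$ is large enough for all the lemmas above and satisfies
\begin{equation}\label{rate}
k_{e_0}\ge(\lambda+\epsilon/2)L .
\end{equation}
This completes the scheme.

\begin{theorem}\label{mainthm}
\it For every network and every $A_{\max}$, there is a constant $c$ such that the following holds for all $q\ge n$ and all $\lambda<C$. The scheme delivers every packet correctly to every sink, and for all slots $\tau$ and all $z\ge0$,
\[
\Prob\left(\Delta(\tau)>\frac{cz}{C-\lambda}\right)\le ce^{-z},
\qquad
\Prob\left(Q(\tau)>\frac{cz}{C-\lambda}\right)\le ce^{-z}.
\]
\end{theorem}

\begin{IEEEproof}
Below, $z\ge0$ is an integer.

{\it Completion of the phases.} Let $F(g)$ be the time at which all links have finished phase $g$, with $F(0)=0$. At time $\max\{F(g-1),gL\}$, the link outputs of rounds $\le g-2$ are available, by Theorem \ref{linkthm}. So are data blocks $1,\ldots,g$. All offsets are at least $4$. Hence the pattern vertices, then the node vertices, and then the link vertices have all their inputs of rounds $\le g$. A link that has begun a phase transmits in every slot until the phase ends. Therefore
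\[
F(g)\le\max\{F(g-1),gL\}+\max_aK_a+\sum_aR_a(g).
\]
Unrolling this recursion gives
\[
F(g)\le\max_{1\le\ell\le g}\Big\{(g-\ell+1)L+\ell\max_aK_a+\sum_a\sum_{i=g-\ell+1}^gR_a(i)\Big\}.
\]
Apply Lemma \ref{rejections} to each link and take a union bound. This needs no independence between links. By the choice of $L$, for each fixed $g$,
\begin{equation}\label{late}
\Prob\Big(F(g)>(g+1)L+c_3|\A|K(1+z)\Big)\le6|\A|(3/4)^z .
\end{equation}

{\it The source queue.} Let $W_g$ be the number of packets still waiting just after data block $g$ is formed. By (\ref{rate}),
\[
W_g\le\max_{0\le i\le gL}\ \sum_{gL-i<\tau'\le gL}\big(A(\tau')-\lambda-\epsilon/2\big).
\]
Put $\gamma=4\epsilon/A_{\max}^2$. Hoeffding's lemma \cite{hoeffding} gives $\E e^{\gamma(A(\tau')-\lambda-\epsilon/2)}\le e^{\gamma^2A_{\max}^2/8-\gamma\epsilon/2}=1$. By the maximal inequality for nonnegative supermartingales, $\Prob(W_g>u)\le e^{-\gamma u}$. Since $\epsilon k_{e_0}\ge\epsilon LC/2$ is bounded below by a positive constant, there is $c_5>0$ with
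\begin{equation}\label{sourcetail}
\Prob(W_g>zk_{e_0})\le e^{-c_5z}.
\end{equation}

{\it Delay.} Let $g=\lceil\tau/L\rceil$. If $W_g\le zk_{e_0}$, all packets that arrived by slot $\tau$ lie in data blocks $1,\ldots,g+z$. The codes at all vertices are composable, by Lemma \ref{static} and Theorem \ref{linkthm}. By Theorem \ref{compose}, each sink can decode these blocks from its inputs of rounds $\le g+z+\Pi$. It has those inputs by time $F(g+z+\Pi)$. Apply (\ref{late}) with this index, and (\ref{sourcetail}). Except with probability $e^{-c_5z}+6|\A|(3/4)^z$,
\[
\Delta(\tau)\le(z+\Pi+2)L+c_3|\A|K(1+z)=O\big((1+z)K\big).
\]

{\it Queue size.} Let $g=\lfloor\tau/L\rfloor$. At the end of slot $\tau$, no block of a round later than $g$ has been produced. Let $g'=g-c_6(1+z)$, where $c_6$ is a sufficiently large integer constant. If $g'\ge1$, then (\ref{late}) gives $F(g')\le\tau$, except with probability $6|\A|(3/4)^z$. In that case all output blocks of rounds before $g'-\max_ed_e$ have been used and dropped. If $g'<1$, there are no such blocks. So the nodes hold blocks from $O(1+z)$ rounds, with $O(K)$ packets per round. A node also holds at most one packet per link whose label it has not yet been told. The source holds at most $W_g+A_{\max}L$ waiting packets. With (\ref{sourcetail}), this gives $Q(\tau)=O((1+z)K)$, with the same exceptional probability as for the delay.

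Since $K=O(1/\epsilon)$, both bounds in the theorem follow by rescaling $z$.
\end{IEEEproof}

Each packet that arrives in slot $\tau$ has delay at most $\Delta(\tau)$, so $\bar D\le(A_{\max}/\lambda)\sup_\tau\E\Delta(\tau)$. Together with Theorem \ref{lower}, this gives the order of the optimal delay.

\begin{corollary}\label{theta}
\it Fix a network, and let $\rho\to1^-$ with $A_{\max}$ fixed. The scheme has mean delay and expected queue size $O\left(\frac1{1-\rho}\right)$. If $\sigma^2$ stays bounded away from zero, the smallest mean delay of any scheme is $\Theta\left(\frac1{1-\rho}\right)$.
\end{corollary}

The condition on $\sigma^2$ holds whenever the number of packets crossing some minimum cut in a slot is not deterministic. It also holds for Bernoulli arrivals when $C<1$.

\section{Conclusions and Extensions}\label{conc}
Theorems \ref{lower} and \ref{mainthm} show that multicast over an arbitrary lossy network has the same order of delay near capacity as ARQ over one link. Acknowledgments on each link are enough to attain it, and the queues are of the same order.

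Two extensions follow directly. First, suppose feedback arrives $\delta$ slots late, for a fixed $\delta$. Run $\delta+1$ copies of the scheme, one on each residue class of slots modulo $\delta+1$, each carrying the packets that arrive in its class. Every copy then has immediate feedback, so Theorem \ref{mainthm} holds with a larger constant. Second, suppose that links interfere or are shared by several multicast sessions. Fix any randomized schedule that is i.i.d.\ over slots, and let a scheduled link with nothing to send transmit a dummy packet. A link not assigned to a session has an empty reception set for that session. Since we allow correlation between links, the theorem applies to each session, with $C$ equal to its min-cut capacity under the schedule.

Several questions remain. Our constant grows as the narrowest strand becomes thin, and we do not know the best dependence on the network. The scheme is designed from known loss probabilities and assumes reliable acknowledgments. Finally, the independence of the losses over time is used by the scheme only in Lemma \ref{rejections}, which suggests that the same construction should handle channels with memory.

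\begin{thebibliography}{99}

\bibitem{ahlswede}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.

\bibitem{dana}
A.~F. Dana, R.~Gowaikar, R.~Palanki, B.~Hassibi, and M.~Effros, ``Capacity of wireless erasure networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, 2006.

\bibitem{lun}
D.~S. Lun, M.~M\'edard, R.~Koetter, and M.~Effros, ``On coding for reliable communication over packet networks,'' \emph{Physical Communication}, vol.~1, no.~1, 2008. arXiv:cs/0510070.

\bibitem{arq}
J.~K. Sundararajan, D.~Shah, and M.~M\'edard, ``ARQ for network coding,'' in \emph{Proc. IEEE ISIT}, 2008. arXiv:0802.1754.

\bibitem{wu}
F.~Wu, Y.~Sun, Y.~Yang, K.~Srinivasan, and N.~B. Shroff, ``Constant delay and constant feedback moving window network coding for wireless multicast: Design and asymptotic analysis,'' arXiv:1404.3438, 2014.

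\bibitem{online}
J.~K. Sundararajan, D.~Shah, and M.~M\'edard, ``Feedback-based online network coding,'' arXiv:0904.1730, 2009. Journal version, with P.~Sadeghi, in \emph{IEEE Trans. Inf. Theory}, 2017.

\bibitem{ssm}
J.~K. Sundararajan, P.~Sadeghi, and M.~M\'edard, ``A feedback-based adaptive broadcast coding scheme for reducing in-order delivery delay,'' in \emph{Proc. NetCod}, 2009.

\bibitem{ho}
T.~Ho and H.~Viswanathan, ``Dynamic algorithms for multicast with intra-session network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{smith}
B.~Smith and B.~Hassibi, ``Wireless erasure networks with feedback,'' arXiv:0804.4298, 2008.

\bibitem{cohen}
A.~Cohen, G.~Thiran, V.~Bar Bracha, and M.~M\'edard, ``Adaptive causal network coding with feedback for multipath multi-hop communications,'' arXiv:1910.13290, 2019.

\bibitem{durvy}
M.~Durvy, C.~Fragouli, and P.~Thiran, ``Towards reliable broadcasting using ACKs,'' in \emph{Proc. IEEE ISIT}, 2007.

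\bibitem{jaggi}
S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.

\bibitem{koetter}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{barbero}
A.~I. Barbero Diez and {\O}.~Ytrehus, ``An efficient centralized binary multicast network coding algorithm for any cyclic network,'' arXiv:0705.0085, 2007.

\bibitem{sung}
C.~W. Sung and X.~Gong, ``A ZigZag-decodable code with the MDS property for distributed storage systems,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{mvv}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani, ``Matching is as easy as matrix inversion,'' \emph{Combinatorica}, vol.~7, no.~1, 1987.

\bibitem{kingman}
J.~F.~C. Kingman, ``Some inequalities for the queue GI/G/1,'' \emph{Biometrika}, vol.~49, 1962.

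\bibitem{hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\end{thebibliography}

\end{document}
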